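\documentclass[11pt, reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{The extremal particle of Dyson's Brownian motion\\ from arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the top particle of Dyson's Brownian motion for GUE with no assumption on the deterministic initial condition. Its behaviour is governed by a sequence of weights computed from the starting points. We obtain: (i) a necessary and sufficient condition for convergence to the Airy process and the Airy line ensemble, (ii) all possible limit laws of the top particle, with their domains of attraction, and (iii) its distance to the Tracy-Widom law up to absolute constants, for every initial condition and every number of particles, along with the first correction term.
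\end{abstract}

\section{Introduction}

Dyson's Brownian motion for GUE is a system of $n$ Brownian particles on the line conditioned never to meet. If all particles start from one point then, for large $n$, the top one fluctuates like the Airy process. This remains true for many initial conditions but not for all. Rahman \cite{Rah} gives an instance of each behaviour: an Airy process limit for a class of generic initial conditions, and a different limit for equally spaced ones. For sums of independent random variables one knows exactly when the limit is Gaussian, what the other limits are, and how large the error is. This article answers the same three questions for the top particle. All three answers are in terms of one sequence of numbers, which we call the profile of the initial condition.

The first result replaces the hypothesis of \cite[Theorem 2]{Rah} by a condition of Lindeberg type that is both necessary and sufficient. It also extends the conclusion to uniform convergence of any number of top particles.

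The second result says that the top particle has a nondegenerate limit law, under some normalization, if and only if the profiles converge. Different limiting profiles give different laws. Theorems 1 and 2 of \cite{Rah} are particular cases.

The third result is a Berry-Esseen theorem with a matching lower bound. The distance to the Tracy-Widom law is comparable to the sum of the fifth powers of the profile.

We now state these results and compare them with earlier work.

\subsection{A criterion for convergence to the Airy process}

Let $H(t)$ be Brownian motion on $n\times n$ Hermitian matrices, with $H(0)=0$ and $\E|H_{i,j}(t)|^2=t$. Let $H_0$ be a deterministic Hermitian matrix with eigenvalues $\nu_1\geq\cdots\geq\nu_n$. The eigenvalues $\lambda_1(t)\geq\cdots\geq\lambda_n(t)$ of $H(t)+H_0$ form Dyson's Brownian motion started from $\nu$.

We use the scaling of \cite{Rah}. Define $b>\nu_1$, $a$ and $d$ by
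$$\frac1n\sum_{j=1}^n\frac{1}{(b-\nu_j)^2}=1,\qquad a=b+\frac1n\sum_{j=1}^n\frac1{b-\nu_j},\qquad d^3=\frac1n\sum_{j=1}^n\frac1{(b-\nu_j)^3}.$$
Put $\epsilon=d^2n^{-1/3}$ and, for $2\epsilon\tau<1$,
\begin{equation}\label{eqn:scaling}
\bar\lambda_i(\tau)=\frac{\lambda_i\big(\frac{1-2\epsilon\tau}{n}\big)-a-2\epsilon\tau(b-a)}{d\,n^{-2/3}}.
\end{equation}
By Brownian scaling, nothing is lost by working near time $1/n$, since $H_0$ is arbitrary.

The \emph{profile} of $H_0$ is the sequence $p=(p_1,p_2,\ldots)$ given by
\begin{equation}\label{eqn:profile}
p_j=\frac{1}{n^{1/3}d\,(b-\nu_j)}\quad (j\leq n),\qquad p_j=0\quad(j>n).
\end{equation}
It is nonincreasing and $\sum_jp_j^3=1$. For a sequence of matrices $H_0^n$ of size $n$ we write $p^n$, $\epsilon_n$, $\bar\lambda^n_i$, and so on.

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{CH,Jo1,PS}. This is the determinantal family of continuous curves on $\R$ whose kernel is $K_0$ in \eqref{eqn:K} below. The curve $\cA_1$ is the Airy process, and $\cA_1(0)$ has the GUE Tracy-Widom law \cite{TW1}.

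\begin{thm}\label{thm:airy}
For any sequence $H_0^n$ the following are equivalent.
\begin{enumerate}
\item[(i)] $p_1^n\to0$, that is,
$$\sum_{j=1}^n\left(\frac{b_n-\nu^n_1}{b_n-\nu^n_j}\right)^3\to\infty.$$
\item[(ii)] For every $k$, $(\bar\lambda^n_1,\ldots,\bar\lambda^n_k)\to(\cA_1,\ldots,\cA_k)$ in law, uniformly on compact sets.
\item[(iii)] For some $u_n>0$ and $v_n\in\R$, $u_n\lambda_1^n(1/n)+v_n$ converges to the GUE Tracy-Widom law.
\end{enumerate}
\end{thm}

Many sufficient conditions are known; see \cite{CP,Jo2,Shc} for one time and \cite{CNV} for several times. Rahman assumes that all the numbers $b_n-\nu^n_j$ lie in a fixed compact subset of $(0,\infty)$. The closest result to Theorem \ref{thm:airy} is due to Neuschel and Venker \cite{NV}. At the top edge, they obtain the extended Airy kernel when $b_n$ is bounded, a positive fraction of the $\nu_j^n$ stay in a compact set, and
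\begin{equation}\label{eqn:NV}
\sup_n\,\frac1n\sum_{j=1}^n(b_n-\nu_j^n)^{-5}<\infty.
\end{equation}
They remark that the exponent can be lowered to any number above $3$. These hypotheses are to (i) as Lyapunov's condition is to Lindeberg's. Huang, Xu and Xu \cite{HXX} prove uniform convergence to the Airy$_\beta$ line ensemble when the limiting density has a regular square root edge. The article \cite{NV} also treats interior edges and cusps, and \cite{HXX} treats every $\beta>0$, whereas we consider only the top edge for $\beta=2$.

\subsection{All limit laws of the largest eigenvalue}

Consider the set
$$\cP=\Big\{p_1\geq p_2\geq\cdots\geq0:\ \sum_jp_j^3\leq1\Big\},$$
which is compact under coordinatewise convergence. For $p\in\cP$ let
$$m_k=\sum_jp_j^k,\qquad \gamma=1-m_3,\qquad \theta=\begin{cases}m_2/2&\text{if }\gamma=0,\\ \infty&\text{if }\gamma>0,\end{cases}$$
so that $\theta\in[1/2,\infty]$. Define the entire function
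\begin{equation}\label{eqn:Phi}
\Phi_p(z)=e^{\gamma z^3/3}\prod_{j\geq1}(1+p_jz)\,e^{-p_jz+p_j^2z^2/2}.
\end{equation}
Let $\cC$ be the wedge $\{re^{\pm4\pi\ii/5}:r\geq0\}$. This contour and all vertical lines are oriented upwards. For $\sigma,\tau>-\theta$ and any sufficiently large $c>0$, set
\begin{align}
J_p(\sigma,x;\tau,y)&=\frac1{(2\pi\ii)^2}\int_{\cC}dw\int_{c+\ii\R}dz\,\frac{\Phi_p(z)\,e^{\tau z^2-yz}}{\Phi_p(w)\,e^{\sigma w^2-xw}}\cdot\frac1{z-w},\nonumber\\
K_p(\sigma,x;\tau,y)&=-e^{(\tau-\sigma)\partial^2}(x,y)\ind{\sigma<\tau}+J_p(\sigma,x;\tau,y),\label{eqn:K}
\end{align}
where $e^{t\partial^2}(x,y)=(4\pi t)^{-1/2}e^{-(x-y)^2/4t}$. Finally, let
$$F_p(s)=\det\big(I-J_p(0,\cdot\,;0,\cdot)\big)_{L^2[s,\infty)}.$$
For $p=0$ we have $\Phi_0(z)=e^{z^3/3}$, and $F_0$ is the GUE Tracy-Widom distribution. Two laws have the same \emph{type} if they differ by an increasing affine map.

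\begin{thm}\label{thm:class}
\begin{enumerate}
\item[(a)] Each $F_p$ is a continuous c.d.f., and distinct $p\in\cP$ give distinct types.
\item[(b)] For any sequence $H_0^n$, there exist $u_n>0$ and $v_n$ such that $u_n\lambda_1^n(1/n)+v_n$ has a nondegenerate limit law if and only if $p^n$ converges in $\cP$. If $p^n\to p$ then $\bar\lambda_1^n(0)$ converges in law to $F_p$. Every $p\in\cP$ occurs in this way.
\item[(c)] For each $p\in\cP$ there is a continuous process $\cA^p$ on $(-\theta,\infty)$ with
\begin{equation}\label{eqn:fdd}
\pr(\cA^p(\tau_i)\leq\xi_i,\,1\leq i\leq k)=\det(I-\chi_\xi K_p\chi_\xi)_{L^2(\{\tau_1,\ldots,\tau_k\}\times\R)},
\end{equation}
where $\chi_\xi(\tau_i,x)=\ind{x\geq\xi_i}$. If $p^n\to p$ and $\epsilon_n\to\epsilon$, then
$$\bar\lambda^n_1(\tau)\to(1-2\epsilon\tau)\,\cA^p\Big(\frac{\tau}{1-2\epsilon\tau}\Big)$$
in law, uniformly on compact subsets of $\mathcal{I}=\{\tau:2\epsilon\tau<1,\ \tau/(1-2\epsilon\tau)>-\theta\}$.
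\end{enumerate}
\end{thm}

One always has $\epsilon_n\in(0,1]$, so the condition $\epsilon_n\to\epsilon$ holds along subsequences.

Parts of this family are known. Finitely supported profiles give the laws of spiked matrices \cite{ADM,BBP,Pec}. When $\gamma>0$ and $m_1<\infty$, an affine change of variables turns $K_p$ into a kernel of the Airy wanderer kind \cite{BP,Dim}. The case $\gamma=0$, $m_2<\infty$ corresponds to Dyson's Brownian motion with infinitely many particles and no rescaling. Katori and Tanemura \cite{KT} constructed such systems from canonical products. Assiotis and Li \cite{AL} extended the construction to Laguerre-P\'olya functions, with extra parameters that record the mass lost at infinity, and they anticipate an Airy analogue. We borrow this idea, with products of genus two in place of genus one. The time change in (c) also appears in \cite[Theorem A]{AL}. What Theorem \ref{thm:class} adds is the rest of the family, the fact that there are no further limits, and the exact domains of attraction.

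\subsubsection{A fixed spectrum perturbed by the GUE}

\begin{cor}\label{cor:fixed}
Let $0=x_1\leq x_2\leq\cdots$ and $M_n=H(1)-\mathrm{diag}(x_1,\ldots,x_n)$. Suitably normalized, $\lambda_{max}(M_n)$ always converges in law to some $F_p$. The limit is of Tracy-Widom type if and only if
$$\sum_{j\geq1}(1+x_j)^{-2}=\infty.$$
\end{cor}

For example, $x_j=\sqrt{j\log j}$ gives the Tracy-Widom law, although it satisfies the assumptions of neither \cite{Rah} nor \cite{NV}. The choice $x_j=\Delta(j-1)$ is the model of \cite[Theorem 1]{Rah}, whose limiting kernel also arises for products of random matrices \cite{Ahn,ABK,LWW}. Our proof confirms that the limit in that theorem is a c.d.f., a point left unverified in \cite{Rah}.

\subsection{The distance to the Tracy-Widom law}

If $p$ is the profile of $H_0$, then $F_p$ is exactly the c.d.f.~of $\bar\lambda_1(0)$; see Proposition \ref{prop:kernel}. So the next theorem applies to every $n$ and every $H_0$. We write $d_{TV}$ for total variation distance.

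\begin{thm}\label{thm:rate}
There are absolute constants $0<c<C<\infty$ such that for every $p\in\cP$,
\begin{equation}\label{eqn:BE}
c\,m_5\leq\inf_{\alpha>0,\,\beta\in\R}\ \sup_{s\in\R}|F_p(s)-F_0(\alpha s+\beta)|\leq d_{TV}(F_p,F_0)\leq C\,m_5.
\end{equation}
Moreover,
\begin{equation}\label{eqn:edgeworth}
\sup_{s\in\R}\left|F_p(s)-F_0(s)-\Big(\frac{m_4^2}4-\frac{m_5}5\Big)s^2F_0'(s)-\Big(\frac{m_4^2}8-\frac{m_5}5\Big)F_0''(s)\right|\leq C\,m_6.
\end{equation}
\end{thm}

Here $m_4^2\leq m_5$ and $m_6\leq p_1m_5$. For the profile of a matrix,
$$m_5=n^{-2/3}d^{-5}\cdot\frac1n\sum_{j=1}^n(b-\nu_j)^{-5}.$$
Jensen's inequality gives $d\geq1$ and $m_5\geq n^{-2/3}$. We therefore have

\begin{cor}
For no initial condition and no affine normalization is the law of $\lambda_1(1/n)$ closer than $cn^{-2/3}$ to $F_0$ in Kolmogorov distance. Under \eqref{eqn:NV}, and so under the hypothesis of \cite[Theorem 2]{Rah}, the law of $\bar\lambda_1^n(0)$ is within $O(n^{-2/3})$ of $F_0$ in total variation.
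\end{cor}

The error terms in \cite{CNV,NV} are of order $n^{-\varepsilon}$ for a small $\varepsilon$, and \cite{Rah} states no rate. For $H_0=0$ the rate $n^{-2/3}$ is known from Choup \cite{Cho} and Johnstone and Ma \cite{JM}. In that case $m_4^2=m_5=n^{-2/3}$, and the correction in \eqref{eqn:edgeworth} becomes $n^{-2/3}(\frac1{20}s^2F_0'-\frac3{40}F_0'')$. This is Choup's term in the form found by Bornemann \cite{Bor}, from whom we take the idea of expressing corrections through derivatives of $F_0$. The constant $c$ comes from a compactness argument and is not explicit.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C,\eta$ denote positive constants that may change between lines, except where $c$ locates a contour. We write $f\asymp g$ if $f/g$ lies between two positive constants.

Fredholm determinants are defined by the series
$$\det(I-K)=\sum_{l\geq0}\frac{(-1)^l}{l!}\int dx_1\cdots dx_l\,\det[K(x_i,x_j)]_{i,j\leq l}.$$
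Each term is unchanged by a conjugation $K(x,y)\mapsto K(x,y)h(x)/h(y)$. On the space $\{1,\ldots,k\}\times[-M,\infty)$, a uniform bound $|K(i,x;j,y)|\leq Ce^{-y}$ lets us pass to pointwise limits in each term and in the sum, by Hadamard's inequality and dominated convergence. For a trace class operator $X$ we use the bounds \cite[Chapters 3 and 9]{Sim}
\begin{equation}\label{eqn:carleman}
|\det(I-X)-1|\leq e^{\|X\|_1}-1,\qquad|\det(I-X)|\leq\exp\big(-\Re\tr X+\tfrac12\|X\|_2^2\big),
\end{equation}
where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms.

We also use Khinchin's theorem on convergence of types. If c.d.f.s $G_n(s)$ and $G_n(\alpha_ns+\beta_n)$, with $\alpha_n>0$, converge weakly to nondegenerate c.d.f.s $G$ and $\tilde G$, then $\alpha_n\to\alpha>0$, $\beta_n\to\beta$ and $\tilde G(s)=G(\alpha s+\beta)$.

Lower tails will be controlled by log-concavity; see \cite{BK} for its role in related ensembles. The sum of the $k$ largest eigenvalues is a convex function of a Hermitian matrix. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, the c.d.f.~of $\lambda_1(t)+\cdots+\lambda_k(t)$ is therefore log-concave.

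\begin{lem}\label{lem:logconcave}
Let $G_n$ be log-concave c.d.f.s with $\lim G_n(s_1)<\lim G_n(s_2)$ for some $s_1<s_2$. Then $G_n(s)\leq Ce^{cs}$ for all $s$ and all large $n$.
\end{lem}

\begin{proof}
For some $r\in(0,1)$ and all large $n$ we have $G_n(s_1)\leq rG_n(s_2)$. Concavity of $\log G_n$ gives $G_n(s)\leq r^{(s_1-s)/(s_2-s_1)}$ for $s\leq s_1$. For $s>s_1$ this bound is trivial.
\end{proof}

\section{The kernel attached to a profile}\label{sec:kernel}

In this section we identify $K_p$ as an exact finite $n$ kernel, show that it is continuous in $p$, and recover $p$ from the right tail of $F_p$.

\subsection{Contour estimates}

For $p\in\cP$ consider the probability measure $\mu_p=\gamma\delta_0+\sum_jp_j^3\delta_{p_j}$ on $[0,1]$. Its $k$-th moment is $m_{k+3}$ for $k\geq1$. Let $\phi=\log\Phi_p$ on $\mathbb{C}\setminus(-\infty,-1/p_1]$, with $\phi(0)=0$. Differentiating \eqref{eqn:Phi} gives
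\begin{equation}\label{eqn:phi}
\phi'(z)=\int\frac{z^2\,\mu_p(dq)}{1+qz},\quad\phi''(z)=\int\frac{z(2+qz)\,\mu_p(dq)}{(1+qz)^2},\quad\phi'''(z)=\int\frac{2\,\mu_p(dq)}{(1+qz)^3}.
\end{equation}
So $\phi''$ is strictly increasing on $(-1/p_1,\infty)$, vanishes at $0$, and tends to $2\theta$ at infinity.

Since $p_j\leq j^{-1/3}$, each $m_k$ with $k\geq4$ is continuous on $\cP$. Hence $\mu_p$ is weakly continuous in $p$. It follows that $\phi$ and its derivatives are continuous in $p$ at each $z\notin(-\infty,-1]$, and that $\theta=\sup_{c>0}\phi''(c)/2$ is lower semicontinuous.

The use of a vertical line and a wedge goes back to Johansson \cite{Jo2} and is followed in \cite{Rah}. With the angle $4\pi/5$ one gets bounds that hold for every profile.

\begin{lem}\label{lem:contour}
Let $f(z)=\phi(z)+\tau z^2$ with $\tau\in\R$, and let $c_0=\cos(2\pi/5)$. For $c,r\geq0$ and $t\in\R$,
$$\Re f(c+\ii t)\leq f(c)-\tfrac12f''(c)t^2,\qquad\Re f(re^{\pm4\pi\ii/5})\geq c_0f(r).$$
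\end{lem}

\begin{proof}
The first inequality is an equality for real polynomials of degree at most three. It holds for $\log(1+qz)$ because
$$\log\frac{|1+q(c+\ii t)|}{1+qc}=\frac12\log\Big(1+\frac{q^2t^2}{(1+qc)^2}\Big)\leq\frac{q^2t^2}{2(1+qc)^2}.$$
Now sum over the factors of \eqref{eqn:Phi}.

For $w=re^{\pm4\pi\ii/5}$ we have $\Re(w^2)=c_0r^2$ and $\Re(w^3)=c_0r^3$. Using $|1+qw|\leq1+qr$,
$$r\frac{d}{dr}\Re\phi(w)=\int\frac{\Re(w^3)+qr^2\Re(w^2)}{|1+qw|^2}\,\mu_p(dq)\geq c_0\int\frac{r^3\,\mu_p(dq)}{1+qr}=c_0r\phi'(r).$$
Integrate in $r$ and add $\Re(\tau w^2)=c_0\tau r^2$.
\end{proof}

If $\tau>-\theta$ then $f''(c)>0$ for all large $c$, and for every $c>0$ if $\tau=0$. Fix such a $c$. Since $f''\geq f''(c)$ on $[c,\infty)$, the lemma gives
\begin{equation}\label{eqn:gauss}
|e^{f(z)}|\leq Ce^{-\eta|z|^2}\quad(z\in c+\ii\R),\qquad|e^{-f(w)}|\leq Ce^{-\eta|w|^2}\quad(w\in\cC).
\end{equation}
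The same constants work in a neighbourhood of $(p,\tau)$. For $\tau=0$ and $c=1$ they can be taken independent of $p$, by compactness. In particular $J_p$ is well defined, and it does not depend on $c$ by Cauchy's theorem.

\begin{lem}\label{lem:continuity}
Let $p^n\to p$ in $\cP$ and $\tau_i^n\to\tau_i$, where $-\theta(p)<\tau_1<\cdots<\tau_k$. Then $K_{p^n}(\tau_i^n,x;\tau_j^n,y)\to K_p(\tau_i,x;\tau_j,y)$ pointwise. For each $M$ there is a $C$ such that, for large $n$ and $x,y\geq-M$,
$$e^{(k-j)y-(k-i)x}\,|K_{p^n}(\tau_i^n,x;\tau_j^n,y)|\leq Ce^{-y}.$$
\end{lem}

\begin{proof}
Take $c\geq k$ large. On the contours we have $|e^{xw}|\leq e^{|M||w|}$, $|e^{-yz}|=e^{-cy}$ and $|z-w|\geq c$. So \eqref{eqn:gauss} gives both $|J_{p^n}|\leq Ce^{-cy}$ and pointwise convergence. The heat kernel occurs only for $i<j$. There the conjugating factor equals $e^{-(j-i)y}e^{(k-i)(y-x)}$, and the heat kernel absorbs the second factor.
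\end{proof}

\subsection{The formula for finite $n$}

Let $p$ be the profile of $H_0$ and put $\kappa=n^{1/3}d$. The definitions give
$$\kappa(\nu_j-b)=-\frac1{p_j},\qquad m_1=\frac{n(a-b)}{\kappa},\qquad m_2=\frac n{\kappa^2}=\frac1\epsilon.$$
As $1=m_3\leq p_1m_2$, we have $\epsilon\leq p_1\leq1$. The process $\tilde\lambda_i(t)=\kappa(\lambda_i(t/\kappa^2)-b)$ is Dyson's Brownian motion started from the points $-1/p_j$. As in \cite{Rah} we invert time, and define
$$L_i(\tau)=(m_2+2\tau)\,\tilde\lambda_i\Big(\frac1{m_2+2\tau}\Big)-m_1,\qquad\tau>-m_2/2=-\theta.$$
Substituting in \eqref{eqn:scaling} gives the identity
\begin{equation}\label{eqn:timechange}
\bar\lambda_i(\tau)=(1-2\epsilon\tau)\,L_i\Big(\frac\tau{1-2\epsilon\tau}\Big).
\end{equation}

\begin{prop}\label{prop:kernel}
The curves $L_1,\ldots,L_n$ form a determinantal process with kernel $K_p$. In particular, $\bar\lambda_1(0)$ has c.d.f.~$F_p$.
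\end{prop}

\begin{proof}
The process $\tilde\lambda$ is determinantal \cite{KT,TW2}. In the form given in \cite[Section 1]{CNV}, its kernel at $(s,x;t,y)$ is
$$-e^{(s-t)\partial^2/2}(x,y)\ind{s>t}+\frac{(st)^{-1/2}}{(2\pi\ii)^2}\oint dw\int_{c+\ii\R}dz\,\frac{e^{(z-y)^2/2t}}{e^{(w-x)^2/2s}}\prod_{j=1}^n\frac{1+p_jz}{1+p_jw}\cdot\frac1{z-w},$$
where $w$ goes counterclockwise around the points $-1/p_j$ and stays left of the $z$-contour. Replace $(x,y)$ by $(sx,ty)$ and multiply by $\sqrt{st}\,e^{sx^2/2-ty^2/2}$. This shows that the points $\tilde\lambda_i(t)/t$ have kernel
$$-e^{(1/t-1/s)\partial^2/2}(x,y)\ind{s>t}+\frac1{(2\pi\ii)^2}\oint dw\int_{c+\ii\R}dz\,\frac{e^{z^2/2t-yz}}{e^{w^2/2s-xw}}\prod_{j=1}^n\frac{1+p_jz}{1+p_jw}\cdot\frac1{z-w}.$$
The $w$-contour can be opened up to $\cC$, since $e^{-w^2/2s}$ has Gaussian decay in $|\arg(-w)|\leq\pi/5$. Setting $1/s=m_2+2\sigma$ and $1/t=m_2+2\tau$, and shifting $x,y$ by $m_1$, gives \eqref{eqn:K}.
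\end{proof}

\begin{lem}\label{lem:dense}
Every $p\in\cP$ is the limit of the profiles of some sequence $H_0^n$.
\end{lem}

\begin{proof}
For $j\leq n$ let $(p^n_j)^3=(1-\frac1n)p_j^3+r_n/n$, where $r_n\in(0,1]$ makes these numbers sum to one. Then $p^n\to p$. The points $\nu^n_j=-\sqrt{m_2(p^n)/n}\,/p_j^n$ have $b=0$ and profile $p^n$.
\end{proof}

\subsection{The right tail}

Fix $p\in\cP$ and $\tau>-\theta$, and let $f(z)=\phi(z)+\tau z^2$. Write $J(x,y)=J_p(\tau,x;\tau,y)$ and $F(s)=\det(I-J)_{L^2[s,\infty)}$. Define the real functions
$$A(y)=\frac1{2\pi\ii}\int_{c+\ii\R}dz\,e^{f(z)-yz},\quad B(x)=\frac1{2\pi\ii}\int_{\cC}dw\,e^{-f(w)+xw},\quad T(s)=\int_s^\infty dx\,J(x,x).$$
From $(z-w)^{-1}=\int_0^\infty dr\,e^{-r(z-w)}$ we get
\begin{equation}\label{eqn:AB}
J(x,y)=\int_0^\infty dr\,B(x+r)A(y+r),\qquad T''=AB.
\end{equation}
At $+\infty$ the function $B$ is bounded. The functions $A$, $T$ and $T'$ decay there faster than any exponential, because $c$ can be taken arbitrarily large.

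Suppose $p\neq0$. Let $-\rho_1>-\rho_2>\cdots$ be the distinct zeros of $\Phi_p$, with multiplicities $k_1,k_2,\ldots$. Given $\rho>0$ different from all $\rho_j$, replace the part of $\cC$ in $\Re w>-\rho$ by a vertical segment. The residue theorem gives
\begin{equation}\label{eqn:residues}
B(s)=\sum_{\rho_j<\rho}P_j(s)e^{-\rho_js}+O(e^{-\rho s}),\qquad s\to\infty,
\end{equation}
where $P_j$ is a real polynomial of degree exactly $k_j-1$. The leading coefficient of $P_1$ is positive because $\Phi_p>0$ on $(-\rho_1,\infty)$.

\begin{lem}\label{lem:tail}
For all large $s$, the numbers $A(s)$, $B(s)$ and $T(s)$ are positive and
$$T(s)-\tfrac12T(s)^2\leq1-F(s)\leq T(s).$$
In particular, $F$ tends to $1$ at $+\infty$ and is not constant.
\end{lem}

\begin{proof}
For large $y$ choose $c$ with $f'(c)=y$, so that $c\to\infty$ with $y$. With $h=f''(c)^{-1/2}$,
$$A(y)=\frac{h\,e^{f(c)-cy}}{2\pi}\int_\R dt\,e^{f(c+\ii ht)-f(c)-\ii htf'(c)}.$$
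The integrand is at most $e^{-t^2/2}$ in modulus by Lemma \ref{lem:contour}. By \eqref{eqn:phi}, its exponent is $-t^2/2+O(h^3\phi'''(c)|t|^3)$. If $\gamma>0$ then $h\to0$ and $\phi'''(c)\leq2$. If $\gamma=0$ then $h$ is bounded and $\phi'''(c)\to0$. So the integral tends to $\sqrt{2\pi}$, and $A$ is eventually positive.

The function $B$ is eventually positive by \eqref{eqn:residues} if $p\neq0$. If $p=0$ it is an exponential times a translate of $\Ai$. By \eqref{eqn:AB}, $J>0$ on $[s,\infty)^2$ for large $s$.

Take matrices with profiles $p^n\to p$, and let $N$ count the points $L_i^n(\tau)$ in $[s,\infty)$. Then $\E N-\frac12\E[N(N-1)]\leq\pr(N\geq1)\leq\E N$. By Proposition \ref{prop:kernel} and Lemma \ref{lem:continuity}, in the limit this reads
$$T(s)-\tfrac12T(s)^2+\tfrac12\int_s^\infty\!\!\int_s^\infty dx\,dy\,J(x,y)J(y,x)\leq1-F(s)\leq T(s).$$
The double integral is positive for large $s$.
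\end{proof}

\subsection{The law determines the profile}

\begin{lem}\label{lem:fourth}
Let $u_0>0$. Suppose $g''''\leq0$ on $[u_0,\infty)$, and $g(v)-g(u)$ is bounded over $u_0\leq u\leq v\leq4u$. Then $g$ does not tend to $-\infty$.
\end{lem}

\begin{proof}
The fourth difference $g(u_0+4h)-4g(u_0+3h)+6g(u_0+2h)-4g(u_0+h)+g(u_0)$ is nonpositive for $h>0$. It equals $-g(u_0+h)+O(1)$.
\end{proof}

\begin{prop}\label{prop:types}
If $F_p(s)=F_{\tilde p}(\alpha s+\beta)$ for all $s$, where $\alpha>0$, then $p=\tilde p$.
\end{prop}

\begin{proof}
By symmetry we may assume $p\neq0$. We use the notation above with $\tau=0$ and $\Phi=\Phi_p$. Tildes denote the same objects built from $\tilde\Phi(z)=\Phi_{\tilde p}(z/\alpha)e^{-\beta z/\alpha}$, whose Fredholm determinant is $F_{\tilde p}(\alpha s+\beta)$. Constants may depend on $p,\tilde p,\alpha,\beta$. Fix a large $s_0$ and write $\widehat g(u)=\int_{s_0}^\infty ds\,e^{us}g(s)$.

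\emph{Step 1: Laplace transforms.} By \eqref{eqn:phi}, for $r,l\geq1$,
\begin{equation}\label{eqn:growth}
r/2\leq\phi'(r)\leq r^2,\qquad\phi'(r)\leq\phi'(lr)\leq l^2\phi'(r),\qquad r\phi'(r)/3\leq\phi(r)\leq r\phi'(r).
\end{equation}
Let $|\arg z|\leq4\pi/5$. Then $|1+qz|\asymp1+q|z|$, and the arguments of $(1+qz)^{-1}$, $q\in[0,1]$, lie between $0$ and $-\arg z$. Hence $|\phi'(z)|\asymp\phi'(|z|)$ and $\phi'$ has bounded argument. Also $|\phi''(z)|\leq C|\phi'(z)|/|z|$, and each higher derivative is bounded. So $\Phi^{(m)}/\Phi\sim(\phi')^m$ as $z\to\infty$ in this sector.

Let $W(s)=A(s)P_1(s)e^{-\rho_1s}$, which is the leading part of $T''$. For every $c>0$ we have $|A(s)|\leq C_ce^{-cs}$ on $\R$, and Fourier inversion gives $\int_\R ds\,e^{zs}A(s)=\Phi(z)$ for $\Re z>0$. So for $u>\rho_1$ the transform $\int_\R ds\,e^{us}W(s)$ equals the entire function $V(u)=(P_1(\partial)\Phi)(u-\rho_1)$. For some $c_1>0$,
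\begin{equation}\label{eqn:V}
V(u)\sim c_1\,\phi'(u-\rho_1)^{k_1-1}\,\Phi(u-\rho_1)\qquad\text{as }u\to\infty\text{ in }|\arg u|\leq3\pi/4.
\end{equation}
For large real $u$ and fixed $h>0$, \eqref{eqn:growth} now gives
\begin{equation}\label{eqn:Vgrowth}
V(u)\geq e^{cu^2},\qquad V(u-h)\leq Ce^{-chu}V(u).
\end{equation}
By \eqref{eqn:residues}, $T''=W\cdot(1+O(e^{-hs}))$ for some $h>0$. Since $\widehat W=V+O(e^{us_0})$, we get
\begin{equation}\label{eqn:TV}
\widehat{T''}(u)=V(u)(1+O(e^{-cu})).
\end{equation}
Lemma \ref{lem:tail} and the hypothesis give $|T-\tilde T|\leq CT^2\leq C_Ne^{-Ns}T$ on $[s_0,\infty)$, for every $N$. Integration by parts gives $\widehat{T''}=u^2\widehat T+O(ue^{us_0})$, and likewise for $\tilde T$. Therefore
\begin{equation}\label{eqn:close}
\int_{s_0}^\infty ds\,e^{us}\big(T''(s)-\tilde T''(s)\big)=O(V(u-N))\qquad\text{for every }N.
\end{equation}

\emph{Step 2: $\tilde p\neq0$.} Suppose $\tilde p=0$, so that $\tilde T''(s)=\alpha^2\Ai(\alpha s+\beta)^2$. We use the identity $\int_\R dx\,e^{ux}\Ai(x)^2=e^{u^3/12}/\sqrt{4\pi u}$ \cite{Oko}. With \eqref{eqn:TV} and \eqref{eqn:close} it gives $V(u)\sim u^{-1/2}e^{Q(u)}$ for a real cubic $Q$. By \eqref{eqn:V} and \eqref{eqn:growth},
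$$g(u):=\phi(u-\rho_1)-Q(u)=-\tfrac12\log u-(k_1-1)\log\phi'(u)+O(1).$$
But $\phi''''(z)=-6\sum_jk_j(z+\rho_j)^{-4}$, so $g''''\leq0$. This contradicts Lemma \ref{lem:fourth}.

\emph{Step 3: $W=\tilde W$.} The estimates of Step 1 now apply to the tilde objects too, with other constants. So $V/\tilde V=1+O(e^{-cu})$ on the real axis. Take $u_0$ large. By \eqref{eqn:V}, the function $G(u)=u^{-3}\log(V(u)/\tilde V(u))$, real on the real axis, is analytic and bounded in $|\arg(u-u_0)|\leq3\pi/4$. Thus $G(u_0+\zeta^{3/2})$ is bounded and analytic in $\Re\zeta>0$, and decays faster than any exponential along the positive axis. It vanishes identically by the Phragm\'en-Lindel\"of principle. Hence $V=\tilde V$, and so $W=\tilde W$.

\emph{Step 4: matching the zeros.} We now have $T''-\tilde T''=WD$, where by \eqref{eqn:residues} $D$ has the following expansion to every exponential order:
$$D(s)\approx\sum_j\frac{P_j(s)}{P_1(s)}e^{-(\rho_j-\rho_1)s}-\sum_j\frac{\tilde P_j(s)}{\tilde P_1(s)}e^{-(\tilde\rho_j-\tilde\rho_1)s}.$$
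Suppose the two sums do not cancel term by term. Then for large $s$ the function $D$ has constant sign and $|D(s)|\geq e^{-Ns}$, for some $N$. Hence $|\widehat{WD}(u)|\geq V(u-N)/2$ for large $u$. By \eqref{eqn:Vgrowth}, this contradicts \eqref{eqn:close} with $N+1$ in place of $N$. So the sums cancel. Comparing exponents and degrees, $\rho_j-\rho_1=\tilde\rho_j-\tilde\rho_1$ for all $j$, and $r=k_j-\tilde k_j$ does not depend on $j$.

For $u>0$ let $g(u)=\phi(u-\rho_1)-\tilde\phi(u-\tilde\rho_1)$. Then
$$g''''(u)=-6r\sum_j(u+\rho_j-\rho_1)^{-4}.$$
From $V=\tilde V$ and \eqref{eqn:V} we get $g(u)=O(\log u)$ as $u\to\infty$. So $\tilde\phi'\asymp\phi'$ by \eqref{eqn:growth}, and \eqref{eqn:V} then gives $g(u)=-r\log\phi'(u)+O(1)$. If $r\neq0$, the function $g/r$ contradicts Lemma \ref{lem:fourth}. So $r=0$, and $g$ is a polynomial that is bounded at infinity, hence constant.

The only zero of $\phi''(u-\rho_1)$ in $u>0$ is $\rho_1$, and that of $\tilde\phi''(u-\tilde\rho_1)$ is $\tilde\rho_1$. As $g''=0$, we get $\rho_1=\tilde\rho_1$. Then $0=g'''(\rho_1)=2-2\alpha^{-3}$, so $\alpha=1$. Thus $\Phi_p$ and $\Phi_{\tilde p}$ have the same zeros with the same multiplicities, which means $p=\tilde p$.
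\end{proof}

\section{Proofs of Theorems \ref{thm:airy} and \ref{thm:class} and Corollary \ref{cor:fixed}}

Tightness of such curves is usually derived from the Brownian Gibbs property \cite{CH,DNV}. Here it is shorter to use the drift in Dyson's equation.

\begin{lem}\label{lem:tight}
Let $Y_n=\bar\lambda_1^n+\cdots+\bar\lambda_k^n$ and let $\mathcal{I}$ be an open interval. Suppose that for each $\tau\in\mathcal{I}$, $Y_n(\tau)$ is defined for large $n$ and $\limsup_n\E|Y_n(\tau)|<\infty$. Then $Y_n$ is tight in the uniform topology on each compact subinterval of $\mathcal{I}$.
\end{lem}

\begin{proof}
For $t>0$ the eigenvalues are distinct and solve $d\lambda_i=dB_i+\sum_{j\neq i}(\lambda_i-\lambda_j)^{-1}dt$ with independent Brownian motions $B_i$ \cite[Section 4.3]{AGZ}. The generator is $g\mapsto\Delta(hg)/2h$, where $h(x)=\prod_{i<j}(x_i-x_j)$ is harmonic. The drift of $\lambda_1+\cdots+\lambda_k$ is
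$$D(t)=\sum_{i\leq k<j}\frac1{\lambda_i(t)-\lambda_j(t)}=\frac{(\partial_1+\cdots+\partial_k)h}{h}(\lambda(t)).$$
The numerator is harmonic too, so $D$ is a nonnegative local martingale. The eigenvalues are integrable, so $\E\int_{t_1}^{t_2}D(t)\,dt<\infty$, and $D(t)$ is integrable for almost every $t$. By Fatou's lemma, $D$ is a supermartingale on $(0,\infty)$.

By \eqref{eqn:scaling}, $Z(\sigma)=Y_n(-\sigma)$ satisfies $dZ=\sqrt{2k}\,dB+U\,d\sigma$, where $B$ is a standard Brownian motion and $U$ is a continuous supermartingale. Let $[\sigma_1-\delta,\sigma_2+\delta]\subset-\mathcal{I}$ with $\delta>0$. The supermartingale property gives
$$\delta\,\E U(\sigma_1)\leq\E[Z(\sigma_1)-Z(\sigma_1-\delta)],\qquad\delta\,U(\sigma_2)\geq\E[Z(\sigma_2+\delta)-Z(\sigma_2)\mid\mathcal F_{\sigma_2}].$$
So $\E U(\sigma_1)$ and $\E U(\sigma_2)^-$ are bounded above uniformly in large $n$. Doob's inequality gives
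$$x\,\pr\Big(\sup_{[\sigma_1,\sigma_2]}|U|\geq x\Big)\leq\E U(\sigma_1)+2\,\E U(\sigma_2)^-\leq C.$$
Thus on $[\sigma_1,\sigma_2]$, $Z$ is a Brownian motion plus a function whose initial value and Lipschitz constant are tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $p\in\cP$ and let $H_0^n$ have profiles $p^n\to p$. Such matrices exist by Lemma \ref{lem:dense}. Everything below also applies along subsequences.

Let $\tau_i^n\to\tau_i$ and $\xi_i^n\to\xi_i$, where $-\theta(p)<\tau_1<\cdots<\tau_k$. Since $\theta$ is lower semicontinuous, $L_1^n(\tau^n_i)$ is defined for large $n$. By Proposition \ref{prop:kernel} and Lemma \ref{lem:continuity}, $\pr(L_1^n(\tau_i^n)\leq\xi_i^n,\,1\leq i\leq k)$ converges to the determinant in \eqref{eqn:fdd}, which is continuous in $\xi$.

For $k=1$ the limit is not constant, by Lemma \ref{lem:tail}. So Lemma \ref{lem:logconcave} gives an exponential bound on the lower tail of $L_1^n(\tau_i^n)$, uniformly in large $n$. The upper tail is at most the expected number of points in $[s,\infty)$, which is $O(e^{-s})$ by Lemma \ref{lem:continuity}. Hence
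\begin{equation}\label{eqn:L1}
\limsup_n\E|L_1^n(\tau_i^n)|<\infty.
\end{equation}
The determinants in \eqref{eqn:fdd} are therefore c.d.f.s, and the vector $(L_1^n(\tau^n_i))_i$ converges in law. Together with Proposition \ref{prop:types}, this proves (a) and all of (b) except the ``only if'' statement.

Suppose $u_n\lambda_1^n(1/n)+v_n$ has a nondegenerate limit $G$. If $p$ is a subsequential limit of $p^n$, then $G$ has the type of $F_p$ by convergence of types. By Proposition \ref{prop:types} there is only one such $p$. As $\cP$ is compact, $p^n$ converges. This proves (b).

Now suppose $p^n\to p$ and $\epsilon_n\to\epsilon$. By \eqref{eqn:timechange}, the finite dimensional laws of $\bar\lambda_1^n$ converge on $\mathcal{I}$. By \eqref{eqn:L1} and Lemma \ref{lem:tight}, the convergence holds uniformly on compact sets and the limit is continuous. We have $1/(2\epsilon)=\lim\theta(p^n)\geq\theta(p)$, so $\tau\mapsto\tau/(1-2\epsilon\tau)$ maps $\mathcal{I}$ homeomorphically onto $(-\theta(p),\infty)$. Undoing this change of variables and the factor $1-2\epsilon\tau$ gives a continuous process $\cA^p$ satisfying \eqref{eqn:fdd}. Since $\epsilon_n\in(0,1]$ converges along a subsequence, $\cA^p$ exists for every $p$. This proves (c).
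\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Clearly (ii) implies (iii). By parts (a) and (b) of Theorem \ref{thm:class}, (iii) implies (i).

Assume (i), so that $p^n\to0$ and $\epsilon_n\leq p_1^n\to0$. Consider finitely many of the counts $\#\{i:\bar\lambda_i^n(\tau)\geq\xi\}$. By \eqref{eqn:timechange} and Proposition \ref{prop:kernel}, their joint probability generating function has the form $\det(I-g_nK_{p^n})$, at times converging to the given ones. Here the $g_n$ are step functions with values in $[0,1]$ that vanish below a fixed level and converge almost everywhere. By Lemma \ref{lem:continuity}, the counts converge jointly in law to those of the Airy line ensemble. So the finite dimensional laws in (ii) converge.

In particular, $Y_n(\tau)=\sum_{i\leq k}\bar\lambda_i^n(\tau)$ converges in law. The limit is not constant, because it is at most $k\cA_1(\tau)$, which is unbounded below. Lemma \ref{lem:logconcave} then bounds $\E Y_n(\tau)^-$. The inequality $Y_n\leq k\bar\lambda_1^n$ and \eqref{eqn:L1} bound $\E Y_n(\tau)^+$. By Lemma \ref{lem:tight} the sums $Y_n$ are tight for every $k$, and hence so are the individual curves.
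\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The matrix $M_n/\sqrt n$ has the law of $H(1/n)+H_0^n$ with $\nu_j^n=-x_j/\sqrt n$. The numbers $y_n=\sqrt n\,b_n$ solve $\sum_{j\leq n}(y_n+x_j)^{-2}=1$, and they increase from $y_1=1$. With $\sigma_n^3=\sum_{j\leq n}(y_n+x_j)^{-3}$,
$$p_j^n=\frac1{\sigma_n(y_n+x_j)},\qquad\bar\lambda_1^n(0)\stackrel{law}{=}\frac1{\sigma_n}\Big(\lambda_{max}(M_n)-y_n-\sum_{j\leq n}\frac1{y_n+x_j}\Big).$$
If $\sum_j(1+x_j)^{-2}=\infty$ then $y_n\to\infty$. Each term of $(p_1^n)^{-3}=\sum_{j\leq n}(y_n/(y_n+x_j))^3$ tends to one, so $p^n\to0$. Otherwise $y_n$ and $\sigma_n$ have finite positive limits, and $p^n\to p\neq0$. Theorem \ref{thm:class} completes the proof.
\end{proof}

When $x_j=\Delta(j-1)$, the centering above is $\Delta^{-1}\log n+\text{constant}+o(1)$. So the limit in \cite[Theorem 1]{Rah} is an affine image of $F_p$, and is a c.d.f.

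\section{Proof of Theorem \ref{thm:rate}}

All constants in this section are absolute. Let $\delta=m_6^{1/3}$. Jensen's inequality for $\mu_p$ gives $m_4\leq\delta$ and $m_4^2\leq m_5\leq\delta^2$. Also $m_6\leq m_5$ and $p_1\leq\delta^{1/2}$.

The functions $s^2F_0'$ and $F_0''$ are bounded. So \eqref{eqn:edgeworth} and the upper bound in \eqref{eqn:BE} are trivial unless $0<\delta\leq\delta_0$, where $\delta_0\leq1/4$ is a small constant. We assume this until Section \ref{sec:lower}. In particular, $p_1\leq1/2$.

\subsection{Expansion of the kernel}

Let $t_0=\delta^{-1/4}$. Deform $\cC$ to the contour $\cC'$ that follows $\Re w=-1$ for $|\Im w|\leq t_0$, runs horizontally to the left until it meets $\cC$, and then follows $\cC$. No pole is crossed.

Let $z$ lie on $\cC'$ or on $1+\ii\R$. Then $|1+q\zeta|\geq1/2$ for $0\leq q\leq1/2$ and all $\zeta$ in the segment $[0,z]$. Expanding $(1+q\zeta)^{-1}$ in \eqref{eqn:phi} and integrating gives
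\begin{equation}\label{eqn:R}
R(z):=\phi(z)-\frac{z^3}3=-\frac{m_4}4z^4+\frac{m_5}5z^5+O(m_6|z|^6),\qquad|R(z)|\leq m_4|z|^4.
\end{equation}
On the vertical and horizontal parts of $\cC'$ we have $|w|\leq2t_0$, so $R(w)$ is bounded. On these parts $\Re(w^3/3)\geq|w|^2/12-1$ as well. Indeed, $\Re(w^3/3)=r(t^2-r^2/3)$ for $w=-r+\ii t$, and $1\leq r\leq\sqrt2\,t_0$ on the horizontal parts. Combining this with \eqref{eqn:gauss}, both $|\Phi_p(z)/\Phi_p(w)|$ and $|e^{(z^3-w^3)/3}|$ are at most $Ce^{-\eta(|z|^2+|w|^2)}$ for $z\in1+\ii\R$ and $w\in\cC'$.

Apply the bound $|e^X-1-X-X^2/2|\leq|X|^3\max(1,|e^X|)$ to $X=R(z)-R(w)$. After decreasing $\eta$ to absorb powers of $z$ and $w$, we obtain
\begin{align*}
\frac{\Phi_p(z)}{\Phi_p(w)}={}&e^{(z^3-w^3)/3}\Big(1-\frac{m_4}4(z^4-w^4)+\frac{m_4^2}{32}(z^4-w^4)^2+\frac{m_5}5(z^5-w^5)\Big)\\
&+O\big(\delta^3e^{-\eta(|z|^2+|w|^2)}\big).
\end{align*}
Integrating term by term gives
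\begin{equation}\label{eqn:expansion}
J_p(0,\cdot\,;0,\cdot)=K+m_4G_1+m_4^2G_2+m_5G_3+\delta^3G_4.
\end{equation}
Here $K$ is the Airy kernel, and only $G_4$ depends on $p$.

For complex $\sigma$ let $G^\sigma$ be the operator on $L^2[0,\infty)$ with kernel $G(x+\sigma,y+\sigma)$. Put $s_*=\frac12\log(2\delta)$. We claim that
\begin{equation}\label{eqn:tracenorm}
\|G^\sigma\|_1\leq Ce^{-2s}\qquad\text{for }|\sigma-s|\leq2.
\end{equation}
This holds for all real $s$ if $G\in\{K,G_1,G_2,G_3\}$, and for $s\geq s_*$ if $G=G_4$.

To see this, note that $G^\sigma$ is an integral of the rank one kernels $e^{\sigma(w-z)}e^{xw-yz}$ against a density of size $O(e^{-\eta(|z|^2+|w|^2)})$. In particular it is entire in $\sigma$. As $\Re z=1$ and $\Re w\leq-1$, each rank one kernel has trace norm at most $e^{-s}|e^{sw}|e^{2|z|+2|w|}$. For the first four kernels we may take $\Re w=-1$ throughout, and the claim follows. For $G_4$, choose $\delta_0$ so small that $|s_*|\leq\eta t_0/2$. Points of $\cC'$ off the line $\Re w=-1$ have $|w|\geq t_0$. So $|e^{sw}|\leq e^{-s+\eta|w|^2/2}$ on all of $\cC'$ when $s\geq s_*$, which proves \eqref{eqn:tracenorm}.

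Define the entire function
$$D(\sigma,\zeta)=\det\Big(I-K^\sigma-\zeta\,\frac{m_4}\delta G_1^\sigma-\zeta^2\,\frac{m_4^2G_2^\sigma+m_5G_3^\sigma}{\delta^2}-\zeta^3G_4^\sigma\Big).$$
Then $D(s,0)=F_0(s)$ and $D(s,\delta)=F_p(s)$.

\subsection{The correction term}

\begin{lem}\label{lem:taylor}
The Taylor polynomial of degree two of $\zeta\mapsto D(s,\zeta)$ at $0$, evaluated at $\zeta=\delta$, equals
$$F_0(s)+\Big(\frac{m_4^2}4-\frac{m_5}5\Big)s^2F_0'(s)+\Big(\frac{m_4^2}8-\frac{m_5}5\Big)F_0''(s).$$
\end{lem}

\begin{proof}
Write $u=\Ai(x)$ and $v=\Ai(y)$. Let $N=uv'-u'v=(x-y)K$, let $S=u'v+uv'$, and let
$$M=(x^2\partial_x+y^2\partial_y+x+y)K=(x+y)u'v'-(x^2+xy+y^2)uv.$$
In the double integral for $K$, removing $(z-w)^{-1}$ gives $uv$. A factor $w$ acts as $\partial_x$ and a factor $z$ acts as $-\partial_y$. We have $u''=xu$, $u'''=u+xu'$, $u^{(4)}=2u'+x^2u$ and $u^{(5)}=4xu+x^2u'$. Hence
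\begin{align*}
4G_1&=uv'''-u'v''+u''v'-u'''v=(x+y)N=(x^2-y^2)K,\\
5G_3&=uv^{(4)}-u'v'''+u''v''-u'''v'+u^{(4)}v=S-M.
\end{align*}
Next, $32G_2=(\partial_x^4-\partial_y^4)[(x+y)N]$, and
$$\partial_x^4[(x+y)N]=(x+y)(x^2N+2u'v'-4xuv)+4(uv'+xu'v'-2u'v-x^2uv).$$
Since $N$ is antisymmetric, $-\partial_y^4[(x+y)N]$ is the same expression with $x$ and $y$ exchanged. Adding the two,
$$G_2=\tfrac1{32}(x^2-y^2)^2K+\tfrac14M-\tfrac18S.$$

Let $t=\zeta m_4/4\delta$. Up to terms of order $\zeta^3$, the kernel on $L^2[s,\infty)$ in $D(s,\zeta)$ is thus
$$\Big(1+t(x^2-y^2)+\frac{t^2}2(x^2-y^2)^2\Big)K+\frac{\zeta^2}{\delta^2}\Big[\Big(\frac{m_4^2}4-\frac{m_5}5\Big)M-\Big(\frac{m_4^2}8-\frac{m_5}5\Big)S\Big].$$
The Fredholm series converges locally uniformly in $\zeta$, so Taylor coefficients can be computed inside each of its integrands. The first summand above agrees to second order with the conjugation of $K$ by $e^{tx^2}$. So it contributes only $F_0(s)$. The second summand contributes through the linear functional $\Lambda(G)=\partial_h\det(I-K-hG)_{L^2[s,\infty)}|_{h=0}$. It remains to show that $\Lambda(M)=s^2F_0'(s)$ and $\Lambda(S)=-F_0''(s)$.

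By the definition of $M$,
$$\partial_h\det[(K+hM)(x_i,x_j)]_{i,j\leq l}\,\Big|_{h=0}=\sum_{r=1}^l\partial_{x_r}\big(x_r^2\det[K(x_i,x_j)]_{i,j\leq l}\big).$$
The integral of the right side over $[s,\infty)^l$ equals $s^2\partial_s\int_{[s,\infty)^l}\det[K(x_i,x_j)]$. Summing over $l$ gives $\Lambda(M)=s^2F_0'(s)$.

Since $(\partial_x+\partial_y)K=-uv$, we have $K(x+h,y+h)=K-h\,uv-\frac12h^2S+O(h^3)$ in trace norm. The kernel $uv$ has rank one, so $\det(I-K+h\,uv)$ is affine in $h$. Comparing coefficients of $h^2$ in $F_0(s+h)$ gives $F_0''(s)=-\Lambda(S)$.
\end{proof}

\subsection{The upper bounds}

The norms in \eqref{eqn:tracenorm} grow as $s\to-\infty$. To get a bound on the whole line we offset this growth by the decay of the determinant.

Let $s\geq s_*$ and $r_s=\min(1,e^{2s})$, so that $\delta\leq r_s/2$. Suppose $|\sigma-s|\leq r_s$ and $|\zeta|\leq r_s$. By \eqref{eqn:tracenorm} and Cauchy's estimate for $K^\sigma-K^s$, we have $D(\sigma,\zeta)=\det(I-K^s-X)$ with $\|X\|_1\leq Cr_se^{-2s}\leq C$.

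The Airy kernel is an orthogonal projection on $L^2(\R)$, so $0\leq K^s\leq I$. Hence $\|K^s+X\|_2^2\leq\tr K^s+2\|X\|_1+\|X\|_1^2$, and \eqref{eqn:carleman} gives $|D(\sigma,\zeta)|\leq C\exp(-\frac12\tr K^s)$. As $s\to-\infty$ we have $\tr K^s\sim\frac2{3\pi}|s|^{3/2}$. Using also the first bound in \eqref{eqn:carleman}, we find for every $N$ that
\begin{equation}\label{eqn:Dbound}
|D(\sigma,\zeta)|\leq C_Ne^{Ns}\quad(s_*\leq s\leq0),\qquad|D(\sigma,\zeta)-1|\leq Ce^{-2s}\quad(s\geq0).
\end{equation}
For $\zeta=0$ the restriction $s\geq s_*$ is not needed. By Cauchy's estimate, $F_0$ and its derivatives therefore decay faster than any exponential at $-\infty$, and the derivatives are $O(e^{-2s})$ at $+\infty$.

Let $\mathcal E(s)$ be the expression inside the absolute value in \eqref{eqn:edgeworth}. By Lemma \ref{lem:taylor}, it is the Taylor remainder of $D(s,\cdot)$ at $\zeta=\delta$. Cauchy's estimates in $\zeta$ and $\sigma$ cost factors $(\delta/r_s)^3$ and $r_s^{-1}$. So \eqref{eqn:Dbound} with $N=10$ gives
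$$|\mathcal E(s)|+|\mathcal E'(s)|\leq C\delta^3e^{-2|s|},\qquad s\geq s_*.$$
For $s\leq s_*$, monotonicity gives $F_p(s)\leq F_p(s_*)\leq Ce^{6s_*}\leq C\delta^3$. The other terms of $\mathcal E(s)$ are $O(e^{6s})$, and so are also $O(\delta^3)$. Since $\delta^3=m_6$, this proves \eqref{eqn:edgeworth}. Moreover,
$$d_{TV}(F_p,F_0)\leq F_p(s_*)+F_0(s_*)+\int_{s_*}^\infty ds\,|F_p'(s)-F_0'(s)|\leq C(m_4^2+m_5+m_6)\leq3Cm_5.$$

\subsection{The lower bound}\label{sec:lower}

Suppose the lower bound in \eqref{eqn:BE} fails. Then there are $p^n\in\cP\setminus\{0\}$, $\alpha_n>0$ and $\beta_n$ with
\begin{equation}\label{eqn:contra}
\sup_s|F_{p^n}(s)-F_0(\alpha_ns+\beta_n)|=o(m_5(p^n)).
\end{equation}
Along a subsequence $p^n\to p$, and then $F_{p^n}\to F_p$ by Lemma \ref{lem:continuity}. By convergence of types, $\alpha_n\to\alpha>0$, $\beta_n\to\beta$ and $F_p(s)=F_0(\alpha s+\beta)$. Proposition \ref{prop:types} gives $p=0$, and hence $\alpha=1$ and $\beta=0$. In particular, $m_6(p^n)\leq p_1^nm_5(p^n)=o(m_5(p^n))$.

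Let $e_n=m_5(p^n)+|\alpha_n-1|+|\beta_n|$, which tends to zero. For each fixed $s$, \eqref{eqn:edgeworth} and \eqref{eqn:contra} give
$$\Big[\Big(\frac{m_4^2}4-\frac{m_5}5\Big)s^2-(\alpha_n-1)s-\beta_n\Big]F_0'(s)+\Big(\frac{m_4^2}8-\frac{m_5}5\Big)F_0''(s)=o(e_n).$$
Since $m_4^2\leq m_5$, the coefficient of $F_0''$ has modulus at least $\frac3{40}m_5$. So all four coefficients are $O(e_n)$, and the largest is comparable to $e_n$. Divide by $e_n$ and pass to a further subsequence. We obtain
$$Q(s)F_0'(s)+\ell\,F_0''(s)=0\qquad\text{for all }s,$$
where the real polynomial $Q$ and the number $\ell$ are not both zero.

If $\ell=0$ then $F_0'$ vanishes identically, which is false. If $\ell\neq0$ then $F_0'$ is the exponential of a polynomial. This is incompatible with the tail $\log(1-F_0(s))\sim-\frac43s^{3/2}$, which follows from Lemma \ref{lem:tail} with $T''=\Ai^2$. The contradiction completes the proof. \qed

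\begin{thebibliography}{WWW}
\small

\bibitem[ADM]{ADM} M.~Adler, J.~Del\'epine and P.~van Moerbeke, Dyson's non-intersecting Brownian motions with a few outliers, arXiv:0707.0442.

\bibitem[Ahn]{Ahn} A.~Ahn, Extremal singular values of random matrix products and Brownian motion on $GL(N,\mathbb{C})$, arXiv:2201.11809.

\bibitem[ABK]{ABK} G.~Akemann, Z.~Burda and M.~Kieburg, Universality of local spectral statistics of products of random matrices, arXiv:2008.11470.

\bibitem[AGZ]{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[AL]{AL} T.~Assiotis and F.~Li, Infinite-dimensional Dyson Brownian motion(s), arXiv:2609.26386.

\bibitem[BBP]{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, \emph{Ann. Probab.} 33 (2005).

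\bibitem[BK]{BK} J.~Baslingker and M.~Krishnapur, Log-concavity in one-dimensional Coulomb gases and related ensembles, preprint, 2024.

\bibitem[Bor]{Bor} F.~Bornemann, Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge, arXiv:2403.07628.

\bibitem[BP]{BP} A.~Borodin and S.~P\'ech\'e, Airy kernel with two sets of parameters in directed percolation and random matrix theory, \emph{J. Stat. Phys.} 132 (2008).

\bibitem[CP]{CP} M.~Capitaine and S.~P\'ech\'e, Fluctuations at the edges of the spectrum of the full rank deformed GUE, \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[Cho]{Cho} L.~N.~Choup, Edgeworth expansion of the largest eigenvalue distribution function of GUE and LUE, \emph{Int. Math. Res. Not.} (2006), ID 61049.

\bibitem[CNV]{CNV} T.~Claeys, T.~Neuschel and M.~Venker, Critical behavior of non-intersecting Brownian motions, arXiv:1912.02142.

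\bibitem[CH]{CH} I.~Corwin and A.~Hammond, Brownian Gibbs property for Airy line ensembles, \emph{Invent. Math.} 195 (2014).

\bibitem[DNV]{DNV} D.~Dauvergne, M.~Nica and B.~Vir\'ag, Uniform convergence to the Airy line ensemble, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023).

\bibitem[Dim]{Dim} E.~Dimitrov, Airy wanderer line ensembles, preprint, 2024.

\bibitem[HXX]{HXX} J.~Huang, S.~Xu and Y.~Xu, Dynamical edge universality and the Airy$_\beta$ line ensemble, arXiv:2611.25364.

\bibitem[Jo1]{Jo1} K.~Johansson, Discrete polynuclear growth and determinantal processes, \emph{Comm. Math. Phys.} 242 (2003).

\bibitem[Jo2]{Jo2} K.~Johansson, From Gumbel to Tracy-Widom, \emph{Probab. Theory Related Fields} 138 (2007).

\bibitem[JM]{JM} I.~M.~Johnstone and Z.~Ma, Fast approach to the Tracy-Widom law at the edge of GOE and GUE, arXiv:1110.0108.

\bibitem[KT]{KT} M.~Katori and H.~Tanemura, Non-equilibrium dynamics of Dyson's model with an infinite number of particles, \emph{Comm. Math. Phys.} 293 (2010).

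\bibitem[LWW]{LWW} D.-Z.~Liu, D.~Wang and Y.~Wang, Lyapunov exponent, universality and phase transition for products of random matrices, arXiv:1810.00433.

\bibitem[NV]{NV} T.~Neuschel and M.~Venker, Boundary asymptotics of non-intersecting Brownian motions: Pearcey, Airy and a transition, arXiv:2212.03816.

\bibitem[Oko]{Oko} A.~Okounkov, Generating functions for intersection numbers on moduli spaces of curves, \emph{Int. Math. Res. Not.} (2002).

\bibitem[Pec]{Pec} S.~P\'ech\'e, The largest eigenvalue of small rank perturbations of Hermitian random matrices, \emph{Probab. Theory Related Fields} 134 (2006).

\bibitem[PS]{PS} M.~Pr\"ahofer and H.~Spohn, Scale invariance of the PNG droplet and the Airy process, \emph{J. Stat. Phys.} 108 (2002).

\bibitem[Pre]{Pre} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).

\bibitem[Rah]{Rah} M.~Rahman, The extreme statistics of some noncolliding Brownian processes, arXiv:2604.03206.

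\bibitem[Shc]{Shc} T.~Shcherbina, On universality of local edge regime for the deformed Gaussian unitary ensemble, \emph{J. Stat. Phys.} 143 (2011).

\bibitem[Sim]{Sim} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem[TW1]{TW1} C.~A.~Tracy and H.~Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).

\bibitem[TW2]{TW2} C.~A.~Tracy and H.~Widom, The Pearcey process, \emph{Comm. Math. Phys.} 263 (2006).

\end{thebibliography}

\end{document}
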